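\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
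\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}

\title[Automorphism groups of superspecial abelian varieties]
{Automorphism Groups of Principally Polarized Superspecial Abelian
Varieties of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count principally polarized superspecial abelian varieties of
dimension $g$ in characteristic $p$ according to their automorphism
groups. For every $g$, every finite group $G$ and every $p>2g+1$, we
prove a refined class number formula. It is a sum over the conjugacy
classes of finite subgroups of $\Sp_{2g}(\Z)$, and each term is a
constant independent of $p$ times an explicit polynomial in $p$.
Setting $p=-1$ gives the Euler characteristic of the moduli space of
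complex principally polarized abelian varieties with automorphism
group $G$. We determine which groups occur for large $p$, and we show
that the refined class numbers are polynomial on residue classes of
$p$ if and only if $g\le 7$. We also settle the case
$p\equiv1\pmod{24}$ of an existence problem for abelian surfaces
considered by Li, Xue and Yu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $k=\overline{\F}_p$, and $g\ge1$ an integer. An
abelian variety over $k$ is \emph{superspecial} if it is a product of
supersingular elliptic curves. Let $\Lambda_g(p)$ be the finite set of
isomorphism classes of $g$-dimensional principally polarized
superspecial abelian varieties over $k$. For a principally polarized
abelian variety $X$, we write $\Aut(X)$ for the finite group of
automorphisms preserving the polarization. The \emph{class number} and
the \emph{refined class number} attached to a finite group $G$ are
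\begin{equation}
h_g(p):=|\Lambda_g(p)|,\qquad
h_g(p,G):=\#\{X\in\Lambda_g(p)\mid \Aut(X)\simeq G\}.
\end{equation}
By \cite[Theorem~2.10]{IKO}, $h_g(p)$ is the class number of the
principal genus of definite Hermitian lattices of rank $g$ over the
quaternion algebra $B_{p,\infty}$. For odd $g$ it is also the number
of irreducible components of the supersingular locus \cite{LO}.

The weighted count $\sum_X|\Aut(X)|^{-1}$ is known for all $g$ by
Hashimoto and Ibukiyama \cite{HI} and Ekedahl \cite{Ek}. Unweighted
counts have been obtained one dimension at a time. The class number is
due to Eichler \cite{Ei} and Deuring \cite{De} for $g=1$, to Hashimoto
and Ibukiyama \cite{HI} for $g=2$, and to Hashimoto \cite{Has} for
$g=3$. Refined counts for $g=2$ are in \cite{IKO,Ib}, and Brock
\cite{Brock} treats Jacobians of dimension $3$. Li, Xue and Yu
\cite{LXY} determine the refined class numbers of totally definite
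quaternion algebras over real quadratic fields, and use them to count
superspecial surfaces with Frobenius $\sqrt p$ by automorphism group.
The polarized version is in \cite{XY}. We know of no formula in the
literature for $h_g(p)$ or $h_g(p,G)$ when $g\ge4$; see the
introduction of \cite{Yu1} on the difficulty of the problem.

In this paper we give a formula for all $g$ and $G$. Let
$\Gamma=\Sp_{2g}(\Z)$, and let $\mathscr K$ be a set of
representatives for its finitely many conjugacy classes of finite
subgroups. We write $e(\cdot)$ for the Euler characteristic of a
complex variety, and also for the rational Euler characteristic of an
arithmetic group, so that $e(\SL_2(\Z))=-1/12$.

The Siegel space $\fH$ is open in the set of complex points of the
Lagrangian Grassmannian $\LG$ of $\Q^{2g}$. For a finite subgroup
$K\subset\Gamma$, the fixed locus $\fH^K$ is a nonempty Hermitian
symmetric domain. Its compact dual $Y_K$ is the connected component of
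$\LG^K_{\Qb}$ containing it, where $\Qb\subset\CC$. Let
$R_K=\bigoplus R_K^i$ be the rational Chow ring of $Y_K$, and put
$b_K=\dim R_K$ and $d_K=\dim Y_K$. For $\tau\in\Gal(\Qb/\Q)$, define
\begin{equation}
L_K(\tau,T):=
\begin{cases}
\sum_i\Tr(\tau\mid R^i_K)\,T^i&\text{if }\tau Y_K=Y_K,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Lemma~\ref{lem:L} writes this polynomial as an explicit product. With
$\mu$ the M\"obius function of the lattice of subgroups of $K$, put
\begin{gather}
\mu_G(K):=\sum_{K'\subseteq K,\ K'\simeq G}\mu(K',K),\\
P_G(\tau,T):=|G|\sum_{K\in\mathscr K}\mu_G(K)\,e(N_\Gamma(K))\,
\frac{L_K(\tau,T)}{b_K}.\label{eq:P}
\end{gather}
Finally, fix a place $v\mid p$ of $\Qb$ and an arithmetic Frobenius
element $\sigma_p$ at $v$. Let $c$ be complex conjugation, and set
$\tau_p:=\sigma_p c$.

\begin{thm}\label{thm:main}
Suppose that $p>2g+1$. For every finite group $G$ we have
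\begin{equation}\label{eq:main}
h_g(p,G)=P_G(\tau_p,-p).
\end{equation}
Moreover, with $\gamma$ running over the conjugacy classes of elements
of finite order in $\Gamma$,
\begin{equation}\label{eq:class}
h_g(p)=\sum_\gamma e(C_\Gamma(\gamma))\,
\frac{L_{\langle\gamma\rangle}(\tau_p,-p)}{b_{\langle\gamma\rangle}}.
\end{equation}
\end{thm}

The polynomial $P_G(\tau,T)$ depends only on the restriction of $\tau$
to a number field $M_g$ described in Lemma~\ref{lem:fields}. In
particular, $h_g(p,G)=P_G(1,-p)$ for the primes whose Frobenius in
$M_g$ is complex conjugation. In this expression we may substitute
$p=-1$.

\begin{thm}\label{thm:recip}
Let $A_g(G)$ be the locus in the coarse moduli space of complex
principally polarized abelian varieties of dimension $g$ where the
automorphism group is isomorphic to $G$. Then
\[
P_G(1,1)=e(A_g(G)).
\]
\end{thm}

For example, if $p\equiv-1\pmod{12}$, there are $(p-11)/12$
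supersingular $j$-invariants other than $0$ and $1728$. At $p=-1$ this
becomes $-1=e(\CC\smallsetminus\{0,1728\})$.

The next theorem says which groups occur, and how often. Let
$\mathscr K(G,\tau)$ be the set of $K\in\mathscr K$ such that
$K\simeq G$, $\tau Y_K=Y_K$, and $K$ is the stabilizer in $\Gamma$ of
a point of $\fH$.

\begin{thm}\label{thm:occur}
Suppose that $p>2g+1$. If $\mathscr K(G,\tau_p)$ is empty, then
$h_g(p,G)=0$. Otherwise, let $d$ be the maximum of $d_K$ on this set.
Then
\[
h_g(p,G)=\alpha\,p^d+O_g(p^{d-1}),\qquad
\alpha=|G|\sum_{K\in\mathscr K(G,\tau_p),\ d_K=d}
\frac{|e(N_\Gamma(K))|}{b_K}>0.
\]
Consequently, $h_g(p,G)\ne0$ for some $p>2g+1$ if and only if $G$ is
the automorphism group of a complex principally polarized abelian
variety of dimension $g$.
\end{thm}

The formulas known for $g\le3$ are polynomials in $p$ once the residue
class of $p$ modulo a suitable integer is fixed. This pattern
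continues up to dimension seven, and no further.

\begin{thm}\label{thm:seven}
The following are equivalent.
\begin{enumerate}
\item There is an integer $N\ge1$ such that, for every $G$, the
function $p\mapsto h_g(p,G)$ agrees for large $p$ with a polynomial on
each residue class modulo $N$.
\item $g\le7$.
\end{enumerate}
For $g\le7$ the polynomial formulas hold for all $p>2g+1$.
\end{thm}

The obstruction for $g\ge8$ comes from the non-normal quartic field
$\Q\bigl(\sqrt{-3-\sqrt3}\bigr)$. It arises from the dicyclic unit
group of order $24$ in the totally definite quaternion algebra over
$\Q(\sqrt3)$ that is unramified at all finite places.

\begin{rem}
Theorem~\ref{thm:main} makes the dependence on $p$ explicit. To write
the formula with numerical coefficients for a given $g$, one still
needs the list $\mathscr K$ and the numbers $e(N_\Gamma(K))$. These do
not involve $p$, and we do not tabulate them for $g\ge4$. They are
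covolumes by Harder's theorem \cite{Har}; for the related orbital
integrals of torsion elements, see Ta\"{\i}bi \cite{Ta}. The theorem
does not cover $p\le2g+1$, where automorphisms of order $p$ can occur.
Formula \eqref{eq:main} is false for $(g,p)=(1,3)$.
\end{rem}

The proof counts the superspecial points on the fixed locus of a
finite group as the intersection number of the Hodge filtration with
the conjugate filtration. For the trivial group this is the approach
of Ekedahl and van der Geer \cite{vdG,EvdG} to the mass formula.
Wedhorn and Ziegler \cite{WZ} develop it for Shimura varieties of
Hodge type, where they also obtain the vanishing of Chern classes of
flat bundles and the proportionality principle from Frobenius. We use
an equivariant form of these ideas. Counting lattices together with a
group action goes back at least to Bannai \cite{Ba}, and the
specialization of \eqref{eq:class} at $p=-1$ is Brown's formula
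\cite{Brown} for $e(\Gamma\backslash\fH)$.

Lastly, we return to \cite{LXY}, where superspecial abelian surfaces
with endomorphism algebra $\Q(\sqrt p)$ are constructed for
$p\not\equiv1\pmod{24}$. We show by a short independent argument that
none exist for the remaining primes.

Section~\ref{sec:prelim} describes the varieties $Y_K$ and the
polynomials $L_K$. Section~\ref{sec:strategy} reduces
Theorem~\ref{thm:main} to a mass formula for abelian varieties with a
group action. Sections~\ref{sec:fixed} and~\ref{sec:count} prove that
formula, together with Theorems~\ref{thm:recip} and~\ref{thm:occur}.
Theorem~\ref{thm:seven} is proved in Section~\ref{sec:seven}.
Section~\ref{sec:calc} works out examples, and
Section~\ref{sec:surfaces} treats abelian surfaces.

\section{Preliminaries on invariant Lagrangian subspaces}
\label{sec:prelim}

Throughout this section, $K$ is a finite group. For an irreducible
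character $\chi$ of $K$, let $U_\chi$ be a representation affording
it, and put $M_\chi=\Hom_K(U_\chi,M)$ for any $K$-module $M$. If
$p\nmid 2|K|$, we use the same notation over $k$, identifying
irreducible representations by reduction at $v$. We call $\chi$
\emph{real} or \emph{quaternionic} if $U_\chi$ carries a nonzero
invariant symmetric or alternating form respectively, and
\emph{complex} if $\chi\ne\bar\chi$.

\begin{sect}\label{par:components}
Let $M$ be a symplectic representation of $K$ over $\Qb$, or over $k$
with $p\nmid2|K|$. The symplectic form gives perfect pairings between
$M_\chi$ and $M_{\bar\chi}$. The pairing on $M_\chi$ is alternating
for real $\chi$ and symmetric for quaternionic $\chi$. A $K$-stable
Lagrangian $S\subset M$ is the same as a family of subspaces
$S_\chi\subset M_\chi$ with $S_{\bar\chi}=S_\chi^\perp$.

Put $a_\chi=\dim S_\chi$. The component $Y$ of $\LG(M)^K$ through $S$
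is a product over the sets $\{\chi,\bar\chi\}$. The factor is a
Lagrangian Grassmannian for real $\chi$, one of the two families of
maximal isotropic subspaces for quaternionic $\chi$ with
$a_\chi>0$, and an ordinary Grassmannian for complex $\chi$. Thus two
stable Lagrangians $S,S'$ lie in the same component if and only if
\begin{equation}\label{eq:same}
\begin{split}
&\dim S_\chi=\dim S'_\chi\ \text{ for all }\chi,\text{ and}\\
&\dim S_\chi/(S\cap S')_\chi\ \text{ is even for all quaternionic }\chi.
\end{split}
\end{equation}

Let $\cS$ be the tautological bundle on $Y$. By Borel's presentation,
the rational Chow ring of $Y$ is generated by the classes
$c_i(\cS_\chi)$, $1\le i\le a_\chi$, with defining relations
\begin{equation}\label{eq:rel}
\begin{split}
c(\cS_\chi)\,c(\cS_{\bar\chi}^\vee)&=1\quad\text{for all }\chi,\\
c_{a_\chi}(\cS_\chi)&=0\quad\text{for quaternionic $\chi$ with }a_\chi>0.
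\end{split}
\end{equation}
Here $\cS_\chi^\vee$ is the dual of $\cS_\chi$. Since $Y$ has a cell
decomposition, its $\ell$-adic cohomology has the same presentation.
The tangent bundle of $Y$ is $(\Sym^2\cS^\vee)^K$. It is the direct
sum of the bundles $\Sym^2\cS_\chi^\vee$, $\wedge^2\cS_\chi^\vee$ and
$\cS_\chi^\vee\otimes\cS_{\bar\chi}^\vee$ in the three cases.
\end{sect}

From now on in this section, $K\subset\Gamma$, $M=\Qb^{2g}$ and
$Y=Y_K$. If $\tau Y_K=Y_K$, then $\tau$ acts on $R_K$ by
\begin{equation}\label{eq:tau}
\tau\,c_i(\cS_\chi)=c_i(\cS_{\tau\chi}).
\end{equation}

\begin{lem}\label{lem:L}
Suppose that $\tau Y_K=Y_K$. Then $L_K(\tau,T)$ is a product with one
factor for each orbit of $\tau$ on the sets $\{\chi,\bar\chi\}$. For
an orbit of length $f$, put $u=T^f$, $a=a_\chi$ and
$a'=a_{\bar\chi}$. The factor is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
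\begin{tabular}{|l|l|}
\hline
$\chi$ real & $\prod_{i=1}^{a}(1+u^i)$\\ \hline
$\chi$ quaternionic & $\prod_{i=1}^{a-1}(1+u^i)$\\ \hline
$\chi$ complex, $\tau^f\chi=\chi$ &
 $\prod_{i=1}^{a}(1-u^{a'+i})/(1-u^i)$\\ \hline
$\chi$ complex, $\tau^f\chi=\bar\chi$ &
 $\prod_{i=1}^{a}(1+u^{2i-1})$\\ \hline
\end{tabular}
\end{center}
In particular, $L_K(\tau,T)$ is monic of degree $d_K$.
\end{lem}

\begin{proof}
The ring $R_K$ is the tensor product of the Chow rings of the factors
of $Y_K$. The graded trace of $\tau$ on a cycle of $f$ tensor factors
is the graded trace of $\tau^f$ on one of them, with $T$ replaced by
$T^f$. In the first three cases $\tau^f$ acts trivially by
\eqref{eq:tau}, and the table lists the usual Poincar\'e polynomials.

In the last case $a=a'$, and $\cS_{\bar\chi}^\vee$ is the universal
quotient bundle of the Grassmannian. Hence $\tau^f$ sends the Schubert
class of a partition to that of its transpose. Its trace counts the
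self-conjugate partitions in an $a\times a$ square, and these
correspond to partitions into distinct odd parts less than $2a$.
\end{proof}

Let $\chi$ be a quaternionic character with $a_\chi>0$. The
$\chi$-isotypic part of $\Qb^{2g}$ is defined over the totally real
field $\Q(\chi)$. Its two families of $K$-stable Lagrangians have a
field of definition $E_\chi$ of degree at most $2$ over $\Q(\chi)$.
Let $M_K$ be the compositum of $\Q(\zeta_{|K|})$ and all the $E_\chi$.
It is Galois over $\Q$. Let $M_g$ be the compositum of the $M_K$ for
$K\in\mathscr K$.

\begin{lem}\label{lem:fields}
\begin{enumerate}
\item An element $\tau$ fixing $\zeta_{|K|}$ stabilizes $Y_K$ if and
only if it fixes every $E_\chi$. In general $L_K(\tau,T)$ depends only
on $\tau|_{M_K}$.
\item The field $M_K$ is unramified at every prime $\ell\nmid2|K|$.
Hence $M_g$ is unramified at every prime $\ell>2g+1$.
\end{enumerate}
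\end{lem}

\begin{proof}
Part (1) follows from Section~\ref{par:components} and \eqref{eq:tau}.
For (2), the fixed scheme of $K$ in the Lagrangian Grassmannian of the
self-dual lattice $\Z_{(\ell)}^{2g}$ is smooth and proper over
$\Z_{(\ell)}$. So inertia at $\ell$ fixes each of its geometric
components. The last assertion holds because $\Gamma$ has no element
of prime order $\ell>2g+1$.
\end{proof}

We will also use that
\begin{equation}\label{eq:sign}
(-1)^{d_K}e(C_\Gamma(K))>0.
\end{equation}
Indeed, by Harder's Gauss--Bonnet theorem \cite{Har}, the left side is
a positive multiple of the volume of $C_\Gamma(K)\backslash\fH^K$.

\section{The general strategy}\label{sec:strategy}

Write $\Inj(K,K')$ for the set of injective homomorphisms $K\to K'$.
For an abstract finite group $K$, define the \emph{$K$-mass}
\begin{equation}\label{eq:mass}
m_p(K):=\sum_{X\in\Lambda_g(p)}\frac{|\Inj(K,\Aut X)|}{|\Aut X|}
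=\sum_G h_g(p,G)\,\frac{|\Inj(K,G)|}{|G|}.
\end{equation}
For $\rho\in\Inj(K,\Gamma)$ we write $Y_\rho$, $L_\rho$, $b_\rho$,
$C_\Gamma(\rho)$, and so on, for the objects attached to $\rho(K)$.
The main work lies in the following theorem, which is proved in
Section~\ref{sec:count}.

\begin{thm}\label{thm:mass}
If $p\nmid2|K|$, then
\[
m_p(K)=\sum_{\rho\in\Inj(K,\Gamma)/\Gamma}e(C_\Gamma(\rho))\,
\frac{L_\rho(\tau_p,-p)}{b_\rho},
\]
where $\Gamma$ acts by conjugation.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The characteristic polynomial of an automorphism of prime order $\ell$
of a $g$-dimensional abelian variety is divisible by the $\ell$-th
cyclotomic polynomial. So $\ell\le2g+1$, and Theorem~\ref{thm:mass}
applies to every subgroup of every $\Aut(X)$, as well as to every
finite subgroup of $\Gamma$.

For a finite group $A$, the sum $\sum_{K\subseteq A}\mu_G(K)$ equals
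$1$ if $A\simeq G$ and $0$ otherwise. Apply this to $A=\Aut(X)$,
divide by $|A|$, and sum over $X$. We get
\begin{equation}\label{eq:invert}
\frac{h_g(p,G)}{|G|}=\sum_K\frac{\mu_G(K)}{|\Aut K|}\,m_p(K),
\end{equation}
where $K$ runs over the isomorphism classes of finite groups. Now let
$K\in\mathscr K$ and $w=[N_\Gamma(K):C_\Gamma(K)]$. Exactly
$|\Aut K|/w$ classes in $\Inj(K,\Gamma)/\Gamma$ have image conjugate
to $K$, and $e(C_\Gamma(K))=w\,e(N_\Gamma(K))$. Substituting
Theorem~\ref{thm:mass} into \eqref{eq:invert} gives \eqref{eq:main}.

Since $|A|=\sum_n|\Inj(\Z/n\Z,A)|$, we also have
$h_g(p)=\sum_n m_p(\Z/n\Z)$. This gives \eqref{eq:class}.
\end{proof}

\section{Fixed loci in the toroidal compactification}\label{sec:fixed}

In this section and the next, $K$ is a finite group and
$p\nmid2|K|$. Let $W\subset\Qb$ be the strict henselization of
$\Z_{(p)}$ at $v$. Its residue field is $k$, and we choose free
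$W$-models of the representations $U_\chi$.

\begin{sect}\label{par:FC}
Let $A$ be the moduli scheme over $W$ of pairs $(X,\eta)$, where $X$
is principally polarized of dimension $g$ and $\eta$ is a symplectic
level $4$ structure. The group $\bar\Gamma=\Sp_{2g}(\Z/4\Z)$ acts on
$A$. We have $A(\CC)=\Gamma(4)\backslash\fH$, where $S\in\fH$
corresponds to $\CC^{2g}/(S+\Z^{2g})$.

Let $\cH$ be the first de Rham homology of the universal abelian
scheme, and $\cE=\ker(\cH\to\Lie X)$ the Hodge filtration. The
polarization identifies $\cH$ with $H^1_{\mathrm{dR}}$, and $\cE$ with
the bundle of invariant differentials. On $A_k$ there is also the
conjugate filtration $\cC\subset\cH$, which is horizontal for the
Gauss--Manin connection. We use the following facts.

\begin{enumerate}
\item \cite[IV.6.7, V.5.8]{FC} There is a smooth projective
$\bar\Gamma$-equivariant compactification $\bar A$ over $W$ whose
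boundary $D$ is a relative normal crossings divisor. The universal
abelian scheme extends to a semi-abelian scheme, whose fibers over $D$
have nontrivial toric part. This extends $\cE$, and the
Kodaira--Spencer map is an isomorphism
$T_{\bar A}(-\log D)\simeq\Sym^2\cE^\vee$.
\item \cite[Chapter~VI]{FC}, \cite{EvdG}, \cite[Section~6]{GK} The
bundle $\cH$ has a canonical symplectic extension to $\bar A$, in
which $\cE$ is a Lagrangian subbundle. On $\bar A_k$, the conjugate
filtration extends to a Lagrangian subbundle, and the Cartier
isomorphisms extend:
\begin{equation}\label{eq:cartier}
\cC\simeq(\cH/\cE)^{(p)},\qquad \cH/\cC\simeq\cE^{(p)}.
\end{equation}
\end{enumerate}

All these structures are $\bar\Gamma$-equivariant. The composite
$\cE\to\cH/\cC\simeq\cE^{(p)}$ is the map induced by Verschiebung on
invariant differentials. It is nonzero at each point of $D$, because
Verschiebung is an isomorphism on a torus. At a point of $A_k$ it
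vanishes if and only if $X$ is superspecial \cite[Theorem~2]{Oo}.
Therefore, for $z\in\bar A(k)$,
\begin{equation}\label{eq:ssp}
\cE_z=\cC_z\iff z\text{ lies in $A$ and is superspecial.}
\end{equation}
\end{sect}

Let $\bar\rho\in\Inj(K,\bar\Gamma)$, and let $\bar Z$ be a connected
component of the fixed scheme $\bar A^{\bar\rho}$ that meets $A$. As
$|K|$ is invertible in $W$, the scheme $\bar Z$ is smooth and
projective over $W$. As $W$ is strictly henselian, its geometric
fibers are connected. Put $Z=\bar Z\cap A$. The restriction to
$\bar Z$ of a $\bar\Gamma$-equivariant bundle carries a linear action
of $K$, and we denote it by the same letter.

\begin{lem}\label{lem:log}
The complement of $Z$ in $\bar Z$ is a relative normal crossings
divisor $\partial$, possibly empty, and
\[
T_{\bar Z}(-\log\partial)\simeq(\Sym^2\cE^\vee)^K.
\]
In particular, $Z_k$ and $Z_\CC$ are nonempty and irreducible of the
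same dimension $d$, and
\begin{equation}\label{eq:GB}
\int_{\bar Z_k}c_d\bigl((\Sym^2\cE^\vee)^K\bigr)=e(Z(\CC)).
\end{equation}
\end{lem}

\begin{proof}
It is enough to work in the completed local ring
$(\cO,\mathfrak m)$ of $\bar A$ at a point of $\bar Z(k)$. Write $D$
there as $t_1\cdots t_r=0$. The group $K$ permutes the ideals $(t_i)$.
The stabilizer $K_i$ of $(t_i)$ acts on the line
$(t_i)/\mathfrak m(t_i)$ by a character. After averaging, we may
assume that $K_i$ acts on $t_i$ by the Teichm\"uller lift of this
character.

If the character were nontrivial, then $t_i$ would vanish on $\bar Z$.
The irreducible scheme $\bar Z$ would then lie in $D$, contrary to
assumption. So $K_i$ fixes $t_i$, and we can choose the $t_i$ so that
$K$ permutes them.

Lift the $k[K]$-module
$\mathfrak m/(\mathfrak m^2,p,t_1,\dots,t_r)$ to a projective
$\widehat W[K]$-module, and map the latter equivariantly into
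$\mathfrak m$. This gives
$\cO=\widehat W[[t_1,\dots,t_r,y_1,\dots,y_s]]$, where $K$ acts
linearly on the $y_j$. In these coordinates $\bar Z$ is defined by
setting $t_i=t_{i'}$ whenever $i,i'$ lie in one orbit, and by setting
the nontrivial isotypic parts of the span of the $y_j$ equal to zero.
Hence $\partial$ has normal crossings, with one branch for each orbit.
Using the basis $t_i\,\partial/\partial t_i$, $\partial/\partial y_j$,
we see that $T_{\bar Z}(-\log\partial)$ is the $K$-invariant part of
$T_{\bar A}(-\log D)|_{\bar Z}$.

Chern numbers are constant over $W$. On the complex fiber,
\eqref{eq:GB} is the logarithmic Gauss--Bonnet formula.
\end{proof}

\begin{sect}\label{par:triples}
Put $\cF_K=\coprod_{\bar\rho}A^{\bar\rho}$, where $\bar\rho$ runs over
$\Inj(K,\bar\Gamma)$. An automorphism of a polarized abelian variety
is determined by its action on the $4$-torsion. So the geometric
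points of $\cF_K$ are the isomorphism classes of triples
$(X,\eta,\iota)$ with $\iota\in\Inj(K,\Aut X)$. The number of triples
above a given $X$ is
\begin{equation}\label{eq:fiber}
|\bar\Gamma|\cdot|\Inj(K,\Aut X)|/|\Aut X|.
\end{equation}

By Lemma~\ref{lem:log}, the connected components of $\cF_K$, of its
special fiber and of its complex fiber correspond bijectively. Since
\[
\cF_K(\CC)=\Gamma(4)\Big\backslash
\coprod_{\rho\in\Inj(K,\Gamma)}\fH^\rho,
\]
they are indexed by $\Inj(K,\Gamma)/\Gamma(4)$. The component $Z_\rho$
has complex points $(C_\Gamma(\rho)\cap\Gamma(4))\backslash\fH^\rho$.
Let $n$ be the index of $C_\Gamma(\rho)\cap\Gamma(4)$ in
$C_\Gamma(\rho)$. Then $e(Z_\rho(\CC))=n\,e(C_\Gamma(\rho))$, and the
$\Gamma$-class of $\rho$ splits into $|\bar\Gamma|/n$ classes under
$\Gamma(4)$. Summing over these classes $\rho'$, we obtain
\begin{equation}\label{eq:sumZ}
\sum_{\rho'}e(Z_{\rho'}(\CC))=|\bar\Gamma|\,e(C_\Gamma(\rho)).
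\end{equation}
\end{sect}

\section{Superspecial points on a fixed locus}\label{sec:count}

We fix $\rho\in\Inj(K,\Gamma)$, and write $Z=Z_\rho$, $R=R_\rho$,
$d=d_\rho$ and $\tau=\tau_p$. Our goal is the following count.

\begin{prop}\label{prop:count}
The number of superspecial points in $Z(k)$ is
\[
e(Z(\CC))\,\frac{L_\rho(\tau,-p)}{b_\rho}.
\]
\end{prop}

The scheme $\LG(\cH)^K$ of $K$-stable Lagrangians in $\cH$ is smooth
and projective over $\bar Z_k$. The subbundles $\cE$ and $\cC$ define
sections $s$ and $t$ of it. Let $\pi\colon\cY\to\bar Z_k$ be the
connected component containing $s$. Because $\pi$ has a section, its
fibers are connected. They are as in Section~\ref{par:components},
with the same integers $a_\chi=\operatorname{rank}\cE_\chi$ as
$Y_\rho$. By \eqref{eq:ssp}, we must count the points where $s$ meets
$t$.

\begin{lem}\label{lem:component}
The section $t$ lies in $\cY$ if and only if $\tau Y_\rho=Y_\rho$.
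\end{lem}

\begin{proof}
Since $\bar Z_k$ is connected, we may test this at one point. We use
the reduction of a suitable CM point.

Let $\mathbf H$ be the identity component of the centralizer of
$\rho(K)$ in $\Sp_{2g}$. Over $W$ it is a product of symplectic,
special orthogonal and general linear groups. So it is reductive over
$\Z_p$ and has a maximal torus $\mathbf T_p$ over $\Z_p$. The complex
structure of a point of $\fH^\rho$ gives a homomorphism
$U(1)\to\mathbf H(\R)$. Choose a maximal torus $\mathbf T_\infty$ of
$\mathbf H_\R$ containing its image.

Take regular elements of the Lie algebras of these two tori,
approximate both by one rational element of $\Lie\mathbf H$, and let
$\mathbf T$ be its centralizer. The conjugation map
$\mathbf H\times\Lie\mathbf T'\to\Lie\mathbf H$ of a maximal torus
$\mathbf T'$ is a submersion at regular elements. So for a close
approximation, $\mathbf T$ is conjugate to $\mathbf T_p$ under
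$\mathbf H(\Z_p)$ and to $\mathbf T_\infty$ under $\mathbf H(\R)$.

Let $O$ be the ring of endomorphisms of $\Z^{2g}$ that act by a scalar
on each weight space of $\mathbf T$. It commutes with $K$. The weight
decomposition can be written $\Qb^{2g}=\bigoplus V_\phi$, with $\phi$
running over $\Hom(O,\Qb)$. Since $\mathbf T$ extends to a torus over
$\Z_p$ acting on $\Z_p^{2g}$, the projectors onto the $V_\phi$ are
defined over $W$. Hence $O\otimes W=\prod_\phi W$.

By the condition at infinity, there is a point $S\in\fH^\rho$ of the
form $S=\bigoplus_{\phi\in\Phi}V_\phi$ whose complex structure lies in
$\mathbf T(\R)$. The complement of $\Phi$ is $c\Phi$. The
corresponding abelian variety $X$ has complex multiplication, and $O$
acts on it. It is therefore defined over $\Qb$ with good reduction at
$v$, and it reduces to a point $z\in Z(k)$.

The de Rham homology of $X$ over the valuation ring of $v$ decomposes
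under $(O\otimes W)[K]$. Hence $\cH_z=\bigoplus\cH_{z,\phi}$, where
$\cH_{z,\phi}$ is the reduction of the $K$-module $V_\phi$, and
$\cE_z=\bigoplus_{\phi\in\Phi}\cH_{z,\phi}$. The ring $O$ acts on
$\cH_z/\cE_z$ through the characters in $c\Phi$. The first isomorphism
in \eqref{eq:cartier} is functorial in $X$, so $O$ acts on $\cC_z$
through the characters in $\sigma_pc\Phi=\tau\Phi$. Comparing
dimensions, we find
\[
\cC_z=\bigoplus_{\phi\in\tau\Phi}\cH_{z,\phi},
\qquad\text{while}\qquad
\tau S=\bigoplus_{\phi\in\tau\Phi}V_\phi.
\]
Thus all dimensions in \eqref{eq:same} are the same for the pair
$(\cE_z,\cC_z)$ as for the pair $(S,\tau S)$. Since $S\in Y_\rho$ and
$\tau S\in\tau Y_\rho$, the lemma follows.
\end{proof}

This proves Proposition~\ref{prop:count} when $\tau Y_\rho\ne Y_\rho$.
Until the end of its proof we assume that $\tau Y_\rho=Y_\rho$.

\begin{lem}\label{lem:transverse}
The sections $s$ and $t$ meet transversally in $\cY$.
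\end{lem}

\begin{proof}
Suppose that $s(z)=t(z)$. Then $z\in Z(k)$ by \eqref{eq:ssp}. The
Gauss--Manin connection trivializes $\cH$, with its pairing and its
$K$-action, on the first infinitesimal neighborhood of $z$. In this
trivialization $t$ is constant, because $\cC$ is horizontal. The
derivative of $s$ is the Kodaira--Spencer map
$T_zZ_k\to(\Sym^2\cE_z^\vee)^K$. By Lemma~\ref{lem:log}, it is an
isomorphism onto the tangent space of the fiber.
\end{proof}

Write $H^*$ for \'etale cohomology with coefficients in $\Q_2$, with
Tate twists suppressed. Let $\cS$ also denote the tautological bundle
on $\cY$.

\begin{lem}\label{lem:kappa}
There is a ring homomorphism $\kappa\colon R\to H^*(\cY)$ sending each
$c_i(\cS_\chi)$ to the class of the same name. It satisfies
\begin{equation}\label{eq:st}
t^*\kappa(\tau r)=(-p)^i\,s^*\kappa(r)\qquad\text{for }r\in R^i.
\end{equation}
\end{lem}

\begin{proof}
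The bundle $\cH_\chi$ is an extension of $\cE_{\bar\chi}^\vee$ by
$\cE_\chi$. Frobenius twisting changes $\chi$ into $\sigma_p\chi$, and
$\tau\chi=\sigma_p\bar\chi$. So \eqref{eq:cartier} gives
\begin{equation}\label{eq:twist}
\cC_{\tau\chi}\simeq(\cE_\chi^\vee)^{(p)},\qquad
(\cH/\cC)_{\tau\chi}\simeq(\cE_{\bar\chi})^{(p)}.
\end{equation}
Frobenius twisting multiplies $c_i$ by $p^i$. Therefore
$c_i(\cH_{\tau\chi})=(-p)^ic_i(\cH_\chi)$. Going once around the
$\tau$-orbit of $\chi$, we conclude that $c_i(\cH_\chi)=0$ for $i>0$.
On $\cY$ we then have
$c(\cS_\chi)c(\cS_{\bar\chi}^\vee)=\pi^*c(\cH_\chi)=1$.

Now let $\chi$ be quaternionic with $a=a_\chi>0$. Edidin and Graham
\cite[Theorem~1]{EG} show that two maximal isotropic subbundles of a
nondegenerate quadratic bundle of rank $2a$ on a connected variety
have the same top Chern class up to sign. Together with
\eqref{eq:twist}, this gives
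\[
c_a(\cE_{\tau\chi})=\pm c_a(\cC_{\tau\chi})=\pm p^a c_a(\cE_\chi).
\]
As before, it follows that $c_a(\cE_\chi)=0$. The same theorem on
$\cY$ gives $c_a(\cS_\chi)=\pm\pi^*c_a(\cE_\chi)=0$.

So the relations \eqref{eq:rel} hold on $\cY$, and $\kappa$ exists. It
suffices to check \eqref{eq:st} on the generators, where it follows
from \eqref{eq:tau} and \eqref{eq:twist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\deg\colon R\to\Q$ be the degree map, which vanishes outside
$R^d$. The class $\epsilon=c_d((\Sym^2\cS^\vee)^K)$ spans $R^d$ and
has degree $b_\rho$. Its image $\kappa(\epsilon)$ restricts to the top
Chern class of each fiber of $\pi$, whose degree is also $b_\rho$.
Using \eqref{eq:GB}, we get for all $r\in R$
\begin{equation}\label{eq:prop}
\pi_*\kappa(r)=\deg r,\qquad
\int_{\bar Z_k}s^*\kappa(r)=\frac{e(Z(\CC))}{b_\rho}\,\deg r.
\end{equation}

Choose homogeneous bases $(r_j)$ and $(r_j')$ of $R$ with
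$\deg(r_ir_j')=\delta_{ij}$, and say $r_j'\in R^{n_j}$. By the
Leray--Hirsch theorem, the classes $\kappa(r_j')$ form a basis of
$H^*(\cY)$ over $H^*(\bar Z_k)$. The class $[s]$ of the section $s$
satisfies $\pi_*([s]\,\kappa(r_j))=s^*\kappa(r_j)$. Hence
\[
[s]=\sum_j\pi^*s^*\kappa(r_j)\cdot\kappa(r_j').
\]
By Lemma~\ref{lem:transverse}, the number we want is $\int t^*[s]$.
By \eqref{eq:st} and \eqref{eq:prop}, it equals
\begin{align*}
\sum_j\int_{\bar Z_k}s^*\kappa(r_j)\cdot t^*\kappa(r_j')
&=\frac{e(Z(\CC))}{b_\rho}\sum_j(-p)^{n_j}\deg(r_j\cdot\tau^{-1}r_j')\\
&=\frac{e(Z(\CC))}{b_\rho}\sum_i(-p)^i\Tr(\tau^{-1}\mid R^i).
\end{align*}
Finally, $\tau$ has finite order on the rational vector space $R^i$,
so $\tau$ and $\tau^{-1}$ have the same trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
By \eqref{eq:fiber}, there are $|\bar\Gamma|\,m_p(K)$ superspecial
points in $\cF_K(k)$. Sum Proposition~\ref{prop:count} over all
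components, and use \eqref{eq:sumZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recip}]
The forgetful map $\cF_K(\CC)\to\Gamma\backslash\fH$ is a finite
morphism, and its fibers have the cardinalities \eqref{eq:fiber}. The
Euler characteristic is additive over algebraic stratifications and
multiplicative in finite coverings. So \eqref{eq:sumZ} gives
\[
\sum_{\rho\in\Inj(K,\Gamma)/\Gamma}e(C_\Gamma(\rho))
=\sum_G e(A_g(G))\,\frac{|\Inj(K,G)|}{|G|}.
\]
The right side is \eqref{eq:mass} with $h_g(p,G)$ replaced by
$e(A_g(G))$. The inversion of Section~\ref{sec:strategy} therefore
yields
$e(A_g(G))=|G|\sum_{K\in\mathscr K}\mu_G(K)e(N_\Gamma(K))$. This is
$P_G(1,1)$, since $L_K(1,1)=b_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occur}]
We may assume that $p\nmid|G|$. Call a point $(X,\eta,\iota)$ of
$\cF_G$ \emph{exact} if $\iota$ is bijective. There are
$h_g(p,G)\,|\bar\Gamma|\,|\Aut G|/|G|$ exact superspecial points. We
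count them on each component $Z_\rho$.

Suppose that $\rho(G)$ is not the stabilizer of a point of $\fH$. Then
no complex point of $Z_\rho$ is exact. Every $k$-point of $Z_\rho$
lifts to $W$ by smoothness, and the geometric automorphism group of
the lift injects into that of its reduction. So no $k$-point is exact.

Suppose that $\rho(G)$ is a stabilizer. Each non-exact point of
$Z_\rho(k)$ lies on a component $Z'\subset Z_\rho$ of the fixed scheme
of a larger subgroup of $\bar\Gamma$ of order prime to $p$. The number
of such $Z'$ is bounded in terms of $g$. Each has dimension less than
$d_\rho$, because $Z_\rho$ has an exact complex point. Apply
Proposition~\ref{prop:count} to $Z_\rho$ and to these $Z'$. By
Lemma~\ref{lem:L} and \eqref{eq:sign}, the number of exact
superspecial points on $Z_\rho$ is
\[
\frac{|e(Z_\rho(\CC))|}{b_\rho}\,p^{d_\rho}+O_g(p^{d_\rho-1})
\]
if $\tau_pY_\rho=Y_\rho$, and is zero otherwise. Summing with
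\eqref{eq:sumZ}, and passing from centralizers to normalizers as in
Section~\ref{sec:strategy}, we obtain the stated formula.

For the last assertion, note that $\mathscr K(G,1)$ is nonempty
exactly when $G$ occurs over $\CC$. It contains every
$\mathscr K(G,\tau)$, and by Chebotarev's theorem $\tau_p$ is trivial
on $M_g$ for infinitely many $p$.
\end{proof}

\section{Quadratic extensions attached to quaternionic characters}
\label{sec:seven}

We first translate Theorem~\ref{thm:seven} into a statement about the
fields $E_\chi$.

\begin{lem}\label{lem:abelian}
Condition (1) of Theorem~\ref{thm:seven} holds if and only if
$M_g/\Q$ is abelian. In that case the polynomial formulas hold for all
$p>2g+1$.
\end{lem}

\begin{proof}
If $M_g$ is abelian, take $N$ to be its conductor, and apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:fields}.

Suppose that $M_K$ is not abelian for some $K\in\mathscr K$. By
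Lemma~\ref{lem:fields}, there is
$\tau\in\Gal(\Qb/\Q^{\mathrm{ab}})$ with $\tau Y_K\ne Y_K$. Fix any
$N$. By Chebotarev's theorem, there are infinitely many $(p,v)$ with
$\tau_p=1$ on $M_g(\zeta_N)$, and infinitely many with $\tau_p=\tau$
on that field. All these primes satisfy $p\equiv-1\pmod N$.

On the first set, Theorem~\ref{thm:mass} expresses $m_p(K)$ as the sum
of the polynomials $e(C_\Gamma(\rho))L_\rho(1,-p)/b_\rho$ over all
$\rho$. On the second set, it gives the sum of the same polynomials
over only those $\rho$ with $\tau Y_\rho=Y_\rho$. At least one term is
missing, and every term has positive leading coefficient by
\eqref{eq:sign}. So $m_p(K)$ is not eventually polynomial on the class
of $-1$ modulo $N$. By \eqref{eq:mass}, the same is true of some
$h_g(p,G)$.
\end{proof}

Let $Q_{4n}$ be the dicyclic group of order $4n$. For a lattice
$\Lambda$ with a nondegenerate integral alternating form, write
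$\Lambda^\#$ for its dual and $\Delta(\Lambda)=\Lambda^\#/\Lambda$ for
its discriminant group.

\begin{sect}\label{par:rankone}
Let $K\subset\Gamma$ be finite, and let $\chi$ be a quaternionic
character with $\chi(1)=2$ and $a_\chi=1$. The corresponding simple
factor $H$ of $\Q[K]$ is a totally definite quaternion algebra over
$F=\Q(\chi)$. The corresponding summand $V_1$ of $\Q^{2g}$ is free of
rank one over $H$. After identifying $V_1$ with $H$, the $K$-invariant
alternating form becomes
\begin{equation}\label{eq:psi}
\psi_\beta(x,y)=\Tr_{F/\Q}\Trd(x\beta\bar y)
\end{equation}
for a nonzero pure quaternion $\beta$. Right multiplication by $\beta$
commutes with $K$ and is skew-adjoint. Its two eigenspaces in the
$\chi$-isotypic part are therefore the two $K$-stable Lagrangians of
that part. Hence
\begin{equation}\label{eq:Echi}
E_\chi=F(\sqrt{-\delta}),\qquad\text{where }\delta=\Nr(\beta)
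\text{ is totally positive.}
\end{equation}

The case where $K$ has image $Q_{24}$ in $H^\times$ will be decisive.
Then $F=\Q(\sqrt3)$, and $Q_{24}$ spans the order
\begin{equation}\label{eq:O1}
\cO_1=\Z[\zeta]\oplus\Z[\zeta]j,\qquad
\zeta=\zeta_{12},\quad j^2=-1,\quad j\zeta=\zeta^{-1}j.
\end{equation}
The different of $\Q(\zeta)$ is generated by $2\sqrt3$. So the dual of
$\cO_1$ for the trace form is $(2\sqrt3)^{-1}\cO_1$, and the
determinant of $\psi_\beta$ on $\cO_1$ is
$12^4\Nm_{F/\Q}(\delta)^2$.
\end{sect}

\begin{prop}\label{prop:small}
If $g\le7$, then $M_g$ is abelian over $\Q$.
\end{prop}

\begin{proof}
Let $K\subset\Gamma$ be finite, and $\chi$ a quaternionic character
with $a_\chi>0$. We must show that $E_\chi$ is abelian. This is clear
if $F=\Q(\chi)$ equals $\Q$. Otherwise, $\chi(1)$ is even and
$a_\chi\chi(1)[F:\Q]\le7$. So we are in the situation of
Section~\ref{par:rankone}, with $[F:\Q]\in\{2,3\}$.

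The image $\bar K$ of $K$ in $H^\times$ is dicyclic, binary octahedral
or binary icosahedral. Therefore $F$ is one of
\[
\Q(\sqrt2),\quad\Q(\sqrt3),\quad\Q(\sqrt5),\quad
\Q(\zeta_7)^+,\quad\Q(\zeta_9)^+.
\]
The orthogonal complement $V_2$ of $V_1$ has dimension at most $6$. So
only primes $\ell\le7$ divide $|K|$. By Lemma~\ref{lem:fields},
$\delta$ has even valuation at all primes above $\ell>7$.

Put $\Lambda_i=V_i\cap\Z^{2g}$. Since $\Z^{2g}$ is self-dual, the
$K$-modules $\Delta(\Lambda_1)$ and $\Delta(\Lambda_2)$ are
isomorphic. Call this module $\Delta$. We use the following
observation.
\begin{itemize}
\item[$(*)$] If an odd prime $\ell$ divides $|\Delta|$, and
$P\subset K$ is a $2$-subgroup such that $\chi|_P$ is irreducible,
then $\chi|_P$ occurs in $V_2\otimes\CC$.
\end{itemize}
Indeed, $\Delta/\ell\Delta$ is a nonzero quotient of both
$\Lambda_i^\#/\ell\Lambda_i^\#$. As $\ell\nmid|P|$, the complex
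representations of $P$ on $V_1$ and $V_2$ share a constituent. It is a
Galois conjugate of $\chi|_P$, and $V_2$ is rational.

\smallskip
\emph{Step 1: $\delta$ has even valuation above every prime that
splits in $F$.} Among the five fields and the primes $\ell\le7$, the
only split case is $F=\Q(\sqrt2)$ with $\ell=7$. Here $\bar K$ has
order $16$ or $48$, and a Sylow $2$-subgroup $P$ of $K$ maps onto
$Q_{16}$. The character $\chi|_P$ is quaternionic with field
$\Q(\sqrt2)$. A rational representation containing it has dimension at
least $8$. So $7\nmid|\Delta|$ by $(*)$, and
$\Lambda_1\otimes\Z_{(7)}$ is self-dual. The proof of
Lemma~\ref{lem:fields}(2), applied to this lattice and $\bar K$, shows
that $E_\chi$ is unramified at $7$.

\smallskip
\emph{Step 2: the fields other than $\Q(\sqrt3)$.} These have narrow
class number one, and only one rational prime ramifies in each. By
Step~1, the class of $\delta$ modulo $\Q_{>0}F^{\times2}$ is
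represented by $1$ or by a totally positive generator of the ramified
prime. In the cubic fields the class of this generator is trivial. In
the quadratic fields we may take $2+\sqrt2$ and $(5+\sqrt5)/2$, whose
negatives are squares in $\Q(\zeta_{16})$ and $\Q(\zeta_5)$. So
$E_\chi$ is abelian by \eqref{eq:Echi}.

\smallskip
\emph{Step 3: $F=\Q(\sqrt3)$.} Now $\bar K=Q_{24}$. The field $F$ has
class number one. Its ramified primes have generators $1+\sqrt3$ and
$\sqrt3$ of negative norm, and its fundamental unit is
$(1+\sqrt3)^2/2$. So the class of $\delta$ modulo
$\Q_{>0}F^{\times2}$ is that of $1$ or of $3+\sqrt3$. We assume the
latter and derive a contradiction.

By Section~\ref{par:rankone},
\[
|\Delta|^{1/2}=12^2\,\Nm_{F/\Q}(\delta)\,[\cO_1:\Lambda_1],
\]
where the last factor is the generalized index. Both lattices are
$\Z[\zeta]$-modules, and the residue fields of $\Z[\zeta]$ above $2$
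and $3$ are $\F_4$ and $\F_9$. So the index has even valuation at $2$
and $3$. Since $\Nm_{F/\Q}(3+\sqrt3)=6$, it follows that $6$ divides
$|\Delta|$.

Let $K'\subset K$ be minimal among the subgroups mapping onto
$Q_{24}$. The kernel of $K'\to Q_{24}$ lies in the Frattini subgroup
of $K'$. By Gasch\"utz's theorem, the preimage $K_0\subset K'$ of
$\langle\zeta\rangle$ is then nilpotent. Let $Q$ be the Sylow
$3$-subgroup of $K_0$, let $P$ be a Sylow $2$-subgroup of $K'$, and
put $P_0=P\cap K_0$. Then $Q$ is normal in $K'$ and commutes with
$P_0$. The image of $P$ is a quaternion group $Q_8$, so
$\theta=\chi|_P$ is irreducible with rational values.

Write $V_2\otimes\CC=T\oplus\bar T$, using a $K$-fixed point in the
Siegel space of $V_2$. By $(*)$ with $\ell=3$, we have
$T=T'\oplus T''$ as $P$-modules, where $T'$ affords $\theta$ and
$\dim T''\le1$. Choose $b\in P\smallsetminus P_0$. The group $P_0$
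acts on $T'$ by two distinct characters that are exchanged by $b$. On
$T''$ it acts by a character fixed by $b$. So these characters are
pairwise distinct, and $Q$ preserves each of their eigenlines.

Choose $x\in Q$ above $\zeta^4$, and put $y=xbx^{-1}b^{-1}\in Q$. This
element maps to $\zeta^8$. Since $1-\zeta^8$ is a unit at $2$ and
$\Delta/2\Delta\ne0$, the element $y$ acts nontrivially on $\Delta$,
hence on $T$. Being a commutator, it acts trivially on $T''$ and with
determinant $1$ on $T'$. So it acts on $T'$ as
$\operatorname{diag}(\xi,\xi^{-1})$, where $\xi\ne1$ is a root of
unity of $3$-power order.

Choose $a\in P_0$ above $\zeta^3$. After ordering the eigenlines
suitably, the only eigenvalues of $ay$ on $T'\oplus\bar T'$ are
$(\sqrt{-1}\,\xi)^{\pm1}$. But this space is the $\theta$-isotypic
part of $V_2\otimes\CC$, so it is defined over $\Q$. This is
impossible, because $\sqrt{-1}\,\xi$ has at least four Galois
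conjugates.
\end{proof}

\begin{prop}\label{prop:eight}
If $g\ge8$, then $M_g$ contains $\Q\bigl(\sqrt{-3-\sqrt3}\bigr)$ and
is not abelian over $\Q$.
\end{prop}

\begin{proof}
We glue three lattices of the form $(\cO_n,\psi_{\beta_n})$, with
$\psi_\beta$ as in \eqref{eq:psi}. In the table, $\cO_1$ is as in
\eqref{eq:O1}, and the group $G_n\subset\cO_n^\times$ acts by left
multiplication. In the last row $j^2=-1$ and $j\zeta_3=\zeta_3^{-1}j$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $\cO_n$ & rank & $G_n$ & $\beta_n$ & $|\Delta(\cO_n)|$\\ \hline
$1$ & $\Z[\zeta]\oplus\Z[\zeta]j$ & $8$ & $Q_{24}$ &
 $(\zeta^3+(1+\zeta)j)/(2\sqrt3)$ & $36$\\ \hline
$2$ & Hurwitz order & $4$ & $Q_8$ & $(i+j+2ij)/2$ & $9$\\ \hline
$3$ & $\Z[\zeta_3]\oplus\Z[\zeta_3]j$ & $4$ & $Q_{12}$ &
 $(\sqrt{-3})^{-1}(1+j)$ & $4$\\ \hline
\end{tabular}
\end{center}
The dual of $\cO_n$ for the trace form is $\varpi_n^{-1}\cO_n$, where
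$\varpi_n=2\sqrt3$, $1+i$ and $\sqrt{-3}$ respectively. The elements
$\varpi_n\beta_n$ lie in $\cO_n$ and have reduced norms $3+\sqrt3$,
$3$ and $2$. So the forms are integral, and the discriminant groups
have the stated orders.

These groups carry nondegenerate alternating $\Q/\Z$-valued forms.
Hence there is an anti-isometry
\[
\varphi\colon\Delta(\cO_1)\to\Delta(\cO_2)\oplus\Delta(\cO_3)
\simeq\F_3^2\oplus\F_2^2.
\]
The preimage of the graph of $\varphi$ in $\bigoplus\cO_n^\#$ is a
self-dual symplectic lattice of rank $16$. Let $K$ be its stabilizer
in $G_1\times G_2\times G_3$. We claim that $K$ maps onto $G_1$.

Since $-1$ acts nontrivially on $\F_3^2$, the group $G_2$ and each
Sylow $2$-subgroup of $G_1$ map isomorphically onto the unique Sylow
$2$-subgroup of $\SL_2(\F_3)$. The element $\zeta^4\in G_1$ acts
trivially on $\F_3^2$, because $\SL_2(\F_3)$ has no element of order
$12$. So $G_1$ and $G_2$ have the same image in $\SL_2(\F_3)$. On
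$\Delta(\cO_3)$, the element $\zeta_3$ acts nontrivially and is
inverted by $j$. So $G_3$ maps onto $\SL_2(\F_2)$. The claim follows.

Adding hyperbolic planes with trivial action, we regard $K$ as a
subgroup of $\Gamma$. Let $\chi$ be the character of degree $2$ given
by $K\to Q_{24}\subset\cO_1^\times$. It occurs only in the first
lattice, so $a_\chi=1$. By \eqref{eq:Echi},
$E_\chi=\Q\bigl(\sqrt{-3-\sqrt3}\bigr)$. This field is not normal over
$\Q$, because $(3+\sqrt3)(3-\sqrt3)=6$ is not a square in
$\Q(\sqrt3)$.
\end{proof}

Theorem~\ref{thm:seven} follows from Lemma~\ref{lem:abelian} and
Propositions~\ref{prop:small} and~\ref{prop:eight}.

\section{Calculations in special cases}\label{sec:calc}

\begin{sect}
Take $K=1$ in Theorem~\ref{thm:mass}. We have $b_K=2^g$, and
$e(\Gamma)=\prod_{i=1}^g\zeta(1-2i)$ by \cite{Har}, where $\zeta$ now
denotes the Riemann zeta function. For odd $p$ we recover the mass
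formula of \cite{HI,Ek}:
\[
\sum_{X\in\Lambda_g(p)}\frac1{|\Aut X|}
=\prod_{i=1}^g\frac{\zeta(1-2i)}{2}\,\bigl(1+(-p)^i\bigr).
\]
\end{sect}

\begin{sect}
Let $g=1$. The elements $\pm1$ together contribute $(p-1)/12$ to
\eqref{eq:class}. There are two classes of order $4$, with centralizer
of order $4$. There are four classes of order $3$ or $6$, with
centralizer of order $6$. The corresponding $Y_K$ are points defined
over $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. Such a point is fixed by
$\tau_p$ exactly when $p$ is inert in its field. This gives the
Eichler--Deuring formula
\[
h_1(p)=\frac{p-1}{12}+\frac14\Bigl(1-\Bigl(\frac{-1}p\Bigr)\Bigr)
+\frac13\Bigl(1-\Bigl(\frac{-3}p\Bigr)\Bigr).
\]
\end{sect}

\begin{sect}
Let $g=2$, and let $G$ be dihedral of order $12$. For
$p\equiv-1\pmod{24}$, the count in \cite[Theorem~3.3]{IKO} is
$h_2(p,G)=(p-11)/6$. Its value at $p=-1$ is $-2$. Over $\CC$, the
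locus $A_2(G)$ is parametrized by the curves $y^2=x^6+x^3+t$ with
$t\ne0,\frac14,-\frac1{50}$. Its Euler characteristic is $-2$, in
agreement with Theorem~\ref{thm:recip}.
\end{sect}

Here is an explicit consequence valid in every dimension $g\ge3$.

\begin{prop}
Let $g\ge3$ and $d=g(g-1)/2+1$. The number of $X\in\Lambda_g(p)$ with
$\Aut(X)\ne\{\pm1\}$ is
\[
\frac{2^{2g-1}-1}{3\cdot2^g}\prod_{i=1}^{g-1}|\zeta(1-2i)|\cdot p^d
+O_g(p^{d-1}).
\]
\end{prop}

\begin{proof}
Let $\gamma\ne\pm1$ have finite order. Suppose that $1$ and $-1$ have
multiplicities $a$ and $a'$ as eigenvalues on $S\in\fH^\gamma$. Then
\[
\dim\fH^\gamma\le\binom{a+1}2+\binom{a'+1}2+\frac{(g-a-a')^2}4.
\]
Hence $\dim\fH^\gamma\le d$, with equality exactly when
$\{a,a'\}=\{1,g-1\}$. For such $\gamma$, the group
$K=\langle-1,\gamma\rangle$ is the stabilizer of a general point of
$\fH^\gamma$. It has $N_\Gamma(K)=C_\Gamma(K)$ and $b_K=2^g$, and
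$Y_K$ is defined over $\Q$.

There are two conjugacy classes of such $K$, since the eigenlattices
of $\gamma$ are either self-dual or glued along $\F_2^2$. Put
$e_0=e(\SL_2(\Z))\,e(\Sp_{2g-2}(\Z))$. In the first case
$e(C_\Gamma(K))=e_0$. In the second case, $C_\Gamma(K)$ has index $6$
in $\SL_2(\Z)\times\Gamma'$, where $\Gamma'$ is the automorphism group
of a sublattice of index $2$ in $\Z^{2g-2}$. The group
$\Gamma'\cap\Sp_{2g-2}(\Z)$ has index $3$ in $\Gamma'$ and index
$2^{2g-2}-1$ in $\Sp_{2g-2}(\Z)$. So
$e(C_\Gamma(K))=2(2^{2g-2}-1)e_0$. Theorem~\ref{thm:occur} now gives
the leading coefficient $4(2^{2g-1}-1)|e_0|/2^g$.
\end{proof}

\section{Superspecial abelian surfaces}\label{sec:surfaces}

For an abelian variety $X$ over a field $k_0$, write $\End^0(X)$ for
the algebra of endomorphisms defined over $k_0$. Over a field that is
not algebraically closed, finite unit groups restrict this algebra.
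For elliptic curves this is shown in \cite[Theorem~1.3]{Yu2}. The
existence part of the following proposition is the final corollary of
\cite{LXY}; we add the converse.

\begin{prop}
There is a supersingular abelian surface $X$ over some field of
characteristic $p$ with $\End^0(X)\simeq\Q(\sqrt p)$ if and only if
$p\not\equiv1\pmod{24}$. In that case $X$ may be taken superspecial.
\end{prop}

\begin{proof}
Suppose that $p\equiv1\pmod{24}$ and that $X/k_0$ is supersingular
with $\End^0(X)=F=\Q(\sqrt p)$. The absolute Galois group of $k_0$
acts through a finite quotient on the geometric endomorphism algebra
$\mathcal B=M_2(B_{p,\infty})$, with fixed algebra $F$. By the
Skolem--Noether theorem, each Galois element $\gamma$ acts as
conjugation by some $x_\gamma\in\mathcal B^\times$, unique up to
$\Q^\times$.

Let $H$ be the centralizer of $F$ in $\mathcal B$. It is isomorphic to
$B_{p,\infty}\otimes F$, which is totally definite and unramified at
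all finite places. The $x_\gamma$ span a division subalgebra of $H$
whose centralizer in $\mathcal B$ is $F$. By the double centralizer
theorem, they span $H$. Some power of $x_\gamma$ is rational and
$\Nr(x_\gamma)$ is totally positive, so $\Nr(x_\gamma)\in\Q_{>0}$.

Choose a polarization over $k_0$. Its Rosati involution preserves $F$
and $H$, and by positivity it induces the canonical involution on $H$.
For $\ell\ne p$ we have $\mathcal B\otimes\Q_\ell=\End(V_\ell X)$. So
$\gamma$ acts on $V_\ell X$ as $\lambda x_\gamma$ with
$\lambda\in\Q_\ell^\times$. By the Weil pairing,
$\lambda^2\Nr(x_\gamma)$ is a value of the cyclotomic character, hence
an $\ell$-adic unit. Thus $\Nr(x_\gamma)$ has even valuation at every
$\ell\ne p$, and it is a square in $F$.

The elements $\pm x_\gamma/\sqrt{\Nr(x_\gamma)}$ therefore form a
finite subgroup of $H^\times$ of reduced norm $1$. It spans $H$ over
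$F$, so it is not abelian. Since $p>5$, its elements have order $1$,
$2$, $3$, $4$ or $6$. Hence it contains $Q_8$ or $Q_{12}$, and $H$ is
isomorphic to $B_{2,\infty}\otimes F$ or $B_{3,\infty}\otimes F$. Both
$2$ and $3$ split in $F$, so both algebras are ramified at a finite
place. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} E.~Bannai, \emph{Positive definite unimodular lattices
with trivial automorphism groups}, Mem. Amer. Math. Soc. \textbf{85}
(1990), no.~429.

\bibitem{Brock} B.~W. Brock, \emph{Superspecial curves of genera two
and three}, Ph.D. thesis, Princeton University, 1993.

\bibitem{Brown} K.~S. Brown, \emph{Complete Euler characteristics and
fixed-point theory}, J. Pure Appl. Algebra \textbf{24} (1982),
103--121.

\bibitem{De} M.~Deuring, \emph{Die Typen der Multiplikatorenringe
elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ.
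\textbf{14} (1941), 197--272.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Characteristic classes and
quadric bundles}, Duke Math. J. \textbf{78} (1995), 277--299.

\bibitem{Ei} M.~Eichler, \emph{\"Uber die Idealklassenzahl total
definiter Quaternionenalgebren}, Math. Z. \textbf{43} (1938),
102--109.

\bibitem{Ek} T.~Ekedahl, \emph{On supersingular curves and abelian
varieties}, Math. Scand. \textbf{60} (1987), 151--178.

\bibitem{EvdG} T.~Ekedahl and G.~van der Geer, \emph{Cycle classes of
the E-O stratification on the moduli of abelian varieties}, Algebra,
arithmetic, and geometry, Vol.~I, Progr. Math. \textbf{269},
Birkh\"auser, 2009, 567--636.

\bibitem{FC} G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem{vdG} G.~van der Geer, \emph{Cycles on the moduli space of
abelian varieties}, Moduli of curves and abelian varieties, Aspects
Math. E33, Vieweg, 1999, 65--89.

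\bibitem{GK} W.~Goldring and J.-S. Koskivirta, \emph{Strata Hasse
invariants, Hecke algebras and Galois representations}, Invent. Math.
\textbf{217} (2019), 887--984.

\bibitem{Har} G.~Harder, \emph{A Gauss--Bonnet formula for discrete
arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{4} (1971), 409--455.

\bibitem{Has} K.~Hashimoto, \emph{Class numbers of positive definite
ternary quaternion Hermitian forms}, Proc. Japan Acad. Ser.~A
\textbf{59} (1983), 490--493.

\bibitem{HI} K.~Hashimoto and T.~Ibukiyama, \emph{On class numbers of
positive definite binary quaternion Hermitian forms}, J. Fac. Sci.
Univ. Tokyo Sect. IA \textbf{27} (1980), 549--601.

\bibitem{Ib} T.~Ibukiyama, \emph{On automorphism groups of positive
definite binary quaternion Hermitian lattices and new mass formula},
Adv. Stud. Pure Math. \textbf{15} (1989), 301--349.

\bibitem{IKO} T.~Ibukiyama, T.~Katsura and F.~Oort,
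\emph{Supersingular curves of genus two and class numbers}, Compositio
Math. \textbf{57} (1986), 127--152.

\bibitem{LO} K.-Z. Li and F.~Oort, \emph{Moduli of supersingular
abelian varieties}, Lecture Notes in Math. \textbf{1680}, Springer,
1998.

\bibitem{LXY} Q.~Li, J.~Xue and C.-F. Yu, \emph{Unit groups of maximal
orders in totally definite quaternion algebras over real quadratic
fields}, arXiv preprint, July 2018.

\bibitem{Oo} F.~Oort, \emph{Which abelian surfaces are products of
elliptic curves?}, Math. Ann. \textbf{214} (1975), 35--47.

\bibitem{Ta} O.~Ta\"{\i}bi, \emph{Dimensions of spaces of level one
automorphic forms for split classical groups using the trace formula},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 269--344.

\bibitem{WZ} T.~Wedhorn and P.~Ziegler, \emph{Tautological rings of
Shimura varieties and cycle classes of Ekedahl--Oort strata},
arXiv:1811.04843.

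\bibitem{XY} J.~Xue and C.-F. Yu, \emph{Polarized superspecial simple
abelian surfaces with real Weil numbers}, arXiv:2009.02729.

\bibitem{Yu1} C.-F. Yu, \emph{Superspecial abelian varieties over
finite prime fields}, arXiv:1004.0120.

\bibitem{Yu2} C.-F. Yu, \emph{A note on supersingular abelian
varieties}, arXiv:1412.7107.

\end{thebibliography}

\end{document}
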